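\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bad}{\mathbf{Bad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\renewcommand{\theproblem}{\Alph{problem}}

\begin{document}
\title{Badly approximable points and Schmidt's problem\\ for a window of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct points of $\R^3$ that are badly approximable, with a single constant, for all weights in a segment of length $\kappa/\sqrt{\log q}$, where $q$ is the denominator. The trivial length is $1/\log q$. In particular, the approximation constants of these points are bounded below over an unbounded family of diagonal norms. For approximation over $\mathbb{Q}(\sqrt3)$ we find such points on every Lipschitz graph in the plane, and we show that on the graph they form a set of Hausdorff dimension zero.
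\end{abstract}

\section{Introduction}

Write $\|\cdot\|$ for the distance to the nearest integer. A \emph{weight} is an $n$-tuple $\mathbf{i}=(i_1,\dots,i_n)$ of non-negative numbers with sum one. A point of $\R^n$ is \emph{$\mathbf{i}$-badly approximable} if there is a constant $c>0$ such that
\begin{equation}\label{bad}
\max_{1\le s\le n} q^{i_s}\|qx_s\|>c
\end{equation}
for every $q\in\N$. These points form a set $\bad(\mathbf{i})$ of measure zero and full Hausdorff dimension.

\subsection{The problem}

Schmidt asked whether two different sets $\bad(\mathbf{i})$ in the plane must meet. Badziahin, Pollington and Velani \cite{BPV} showed that they do. Badziahin and Velani \cite{BV} found common points on every non-degenerate planar curve, and so answered a question of Davenport. Countable families of weights are now well understood, both in $\R^n$ and on manifolds: see \cite{An,Ber,Yang,BNY1,BNY2,DS}.

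Behind Schmidt's question lies Littlewood's conjecture. It is well known that $\inf_q q\|qx_1\|\cdots\|qx_n\|>0$ exactly when \eqref{bad} holds for \emph{all} weights with \emph{one} constant $c$. In the results just quoted, the constant is allowed to deteriorate as weights are added. So let us insist on one constant and ask how many weights it can serve.

Moving a weight by $O(1/\log q)$ changes the left hand side of \eqref{bad} by a bounded factor. Hence every point of $\bad(\mathbf{i})$ serves a window of weights of that size, and the first real question is the following.
\begin{center}
\emph{Can one constant serve a segment of weights of length $\psi(q)$,\\ where $\psi(q)\log q\to\infty$?}
\end{center}
We know of no earlier real point, in any dimension, with this property.

\subsection{The results}

\begin{theorem}\label{T1}
There is an absolute constant $\kappa>0$ and there are continuum many $\theta\in\R$ with the following property. For some $c=c(\theta)>0$,
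\[
\max\big\{\,q^{i}\|q\sqrt3\|,\ q^{j}\|q\theta\|,\ q^{j}\|q\sqrt3\,\theta\|\,\big\}>c
\]
for all integers $q\ge2$ and all weights $(i,j,j)$ with
\[
\frac13\le i\le\frac13+\frac{\kappa}{\sqrt{\log q}}\,.
\]
\end{theorem}

The choice $q^{i-1/3}=\lambda^2$ gives a statement about ordinary simultaneous approximation with respect to a non-compact family of norms, all of the same volume.

\begin{corollary}
There are points $(x_1,x_2,x_3)\in\R^3$ such that
\[
\inf_{\lambda\ge1}\ \liminf_{q\to\infty}\ q^{1/3}\max\big\{\lambda^2\|qx_1\|,\ \lambda^{-1}\|qx_2\|,\ \lambda^{-1}\|qx_3\|\big\}>0 .
\]
\end{corollary}

Theorem \ref{T1} comes from a statement about planar curves. Put $K:=\mathbb{Q}(\sqrt3)$ and $\OO:=\Z[\sqrt3]$, and let a prime denote conjugation in $K$. Given $\psi:[2,\infty)\to[0,1/2]$, let $\bad_K(\psi)$ be the set of $(\xi,\eta)\in\R^2$ for which there is $c\in(0,1)$ such that the system
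\begin{equation}\label{sys}
|\mu-\xi\nu|<c\,Q^{r-1},\quad |\nu|<Q^{1-r},\quad
|\mu'-\eta\nu'|<c\,Q^{-r},\quad |\nu'|<Q^{r}
\end{equation}
has no non-zero solution $(\mu,\nu)\in\OO^2$ whenever $Q\ge2$ and $0\le r\le\psi(Q)$. For a fixed weight $(1-r,r)$, bad approximation over number fields is treated by means of Schmidt games in \cite{EGL,AGGL}.

\begin{theorem}\label{T2}
There is an absolute constant $\kappa>0$ such that, with $\psi(Q)=\kappa/\sqrt{\log Q}$, the graph of every Lipschitz function on an open interval contains continuum many points of $\bad_K(\psi)$.
\end{theorem}

The games and Cantor constructions of the papers cited above produce sets of positive dimension. The next result shows that no such method can reach beyond the trivial window in Theorem \ref{T2}.

\begin{theorem}\label{T3}
If $\psi(Q)\log Q\to\infty$, then the projection of $\bad_K(\psi)$ to the first coordinate axis has Hausdorff dimension zero.
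\end{theorem}

\noindent\emph{Remark 1.} The construction has two parts. In \S\ref{nets} we build arrays of $2\times2$ matrices that depend on a parameter $t$ and reproduce themselves under $t\mapsto-t^3$. Such an array is rigid, whereas we need the second coordinate $\eta$ to be \emph{prescribed}. In Theorem \ref{T1} it must even be rational. In \S\ref{def} we use the little freedom left along the side of an array to move it slowly towards $\eta$. The speed of this motion accounts for the square root.

\medskip
\noindent\emph{Remark 2.} The rule defining our arrays is a Lorentzian form of the Moutard equation for the normals of discrete surfaces of constant negative curvature, and the relations \eqref{close} are a form of Hirota's equation; see Bobenko and Pinkall \cite{BP}. The use of a substitution induced by a power map is suggested by the counterexamples to the $t$-adic Littlewood conjecture of Adiceam, Nesharim and Lunnon \cite{ANL} and of Lai and Sprang \cite{LS}. Related substitution tilings in positive characteristic appear in \cite{CV}. Theorem \ref{T3} is obtained from Lindenstrauss' measure classification \cite{Lin} by the argument of Einsiedler, Katok and Lindenstrauss \cite{EKL}.

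\subsection{Wider windows: what remains?}

Our windows shrink, and nothing here decides Littlewood's conjecture. The method leaves the following two problems open.

\begin{problem}
Is there a real point that satisfies \eqref{bad}, with one constant, for a fixed non-trivial segment of weights?
\end{problem}

\begin{problem}
Does Theorem \ref{T1} have an analogue in $\R^2$, for any window $\psi$ with $\psi(q)\log q\to\infty$?
\end{problem}

\section{Preliminaries}

Constants implied by $O(\cdot)$, $\ll$ and $\asymp$ are absolute unless we say otherwise. Theorems \ref{T1} and \ref{T2} both reduce to the following statement.

\begin{theorem}\label{T4}
There is an absolute constant $M\ge4$ with the following property. Let $f$ be a Lipschitz function on an open interval $I$. For continuum many $\xi\in I$ there are $x_0,c_0>0$ such that, with $\eta=f(\xi)$,
\begin{equation}\label{key}
\max\{e^{x}|\mu-\xi\nu|,\,e^{-x}|\nu|\}\cdot\max\{e^{y}|\mu'-\eta\nu'|,\,e^{-y}|\nu'|\}\ge c_0
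\end{equation}
for all non-zero $(\mu,\nu)\in\OO^2$, all $y\ge0$ and all $x\ge My^2+x_0$.
\end{theorem}

Letting $x\to\infty$ shows that such a $\xi$ does not lie in $K$.

\subsection{Deducing Theorems \ref{T1} and \ref{T2}}

Put $\kappa:=(4M)^{-1/2}$. For Theorem \ref{T2} take $c<\min\{1,c_0^2\}$, $e^x=Q^{1-r}/\sqrt c$ and $e^y=Q^r$. Then $x\ge\frac12\log Q$ and $My^2\le\frac14\log Q$, so \eqref{key} applies when $\log Q\ge4x_0$. A solution of \eqref{sys} would make its left hand side less than $\sqrt c<c_0$. The smaller values of $Q$ involve only finitely many $\nu$. As $\xi\notin K$, they are dealt with by decreasing $c$.

For Theorem \ref{T1} take $f\equiv0$ and $\theta:=1/\xi$. Suppose that $\delta\le1$ and that $p_1,p_2,p_3\in\Z$ satisfy
\[
|p_1-q\sqrt3|\le\delta q^{-i},\qquad |p_2-q\theta|\le\delta q^{-j},\qquad |p_3-q\sqrt3\,\theta|\le\delta q^{-j}.
\]
Let $\mu:=p_1+q\sqrt3\neq0$ and $\nu:=p_3+p_2\sqrt3$. Since $i\ge j$, these are within $O(q^{-j})$ of $2\sqrt3\,q$ and $2\sqrt3\,q\theta$ respectively. Hence, with constants depending on $\theta$,
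\[
|\mu-\xi\nu|\ll q^{-j},\qquad|\nu|\ll q,\qquad|\mu'|\le\delta q^{-i},\qquad|\nu'|\ll\delta q^{-j}.
\]
Take $e^{2x}=q^{1+j}$ and $e^{2y}=q^{i-j}$. Again $x\ge\frac12\log q$ and $My^2\le\frac14\log q$. For large $q$, \eqref{key} gives $c_0\ll\delta q^{(1-i-2j)/2}=\delta$. For the finitely many remaining $q$ it is enough that $\|q\sqrt3\|>0$.

\subsection{Geometric interpretation}

Let $V$ be the space of real $2\times2$ matrices of trace zero. It carries the bilinear form defined by $XY+YX=2\ip XY$, of signature $(2,1)$. Thus $X^2=\ip XX$, and orthogonal matrices anticommute. For $X=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&-\alpha\end{smallmatrix}\right)$ write
\[
X[\mu,\nu]:=\gamma\mu^2-2\alpha\mu\nu-\beta\nu^2 .
\]
If $A^2=-1$, then $A$ has one fixed point $z(A)$ in the upper half-plane $\HH$, and
\[
|A[\mu,\nu]|=|\mu-z(A)\nu|^2/\operatorname{Im}z(A).
\]
This is the hyperboloid model of $\HH$, with $A$ and $-A$ identified. In particular, the hyperbolic distance satisfies $\cosh d(z(A),z(\tilde A))=|\ip A{\tilde A}|$.

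\begin{proposition}\label{P}
There is an absolute constant $M\ge4$ such that, for $f$ as in Theorem \ref{T4}, continuum many $\xi\in I$ admit constants $D\in\N$ and $x_0,\rho>0$ with the following property. Whenever $y\ge0$ and $x\ge My^2+x_0$, there is $A\in V$ with entries in $D^{-1}\OO$ such that $A^2=-1$ and
\[
d\big(z(A'),\,\xi+\im e^{-2x}\big)\le\rho,\qquad d\big(z(A),\,f(\xi)+\im e^{-2y}\big)\le\rho .
\]
\end{proposition}

This implies Theorem \ref{T4}. Indeed, $A'[\mu,\nu]$ is a non-zero element of $D^{-1}\OO$, so $|A'[\mu,\nu]|\,|A[\mu',\nu']|\ge D^{-2}$. Moving $z$ a distance $\rho$ changes $|\mu-z\nu|^2/\operatorname{Im}z$ by a factor of at most $e^\rho$. Therefore
\[
\big(e^{2x}(\mu-\xi\nu)^2+e^{-2x}\nu^2\big)\big(e^{2y}(\mu'-\eta\nu')^2+e^{-2y}\nu'^2\big)\ge D^{-2}e^{-2\rho},
\]
and \eqref{key} follows.

\subsection{Chains}

Fix a large absolute constant $L_0$. A \emph{chain} is a sequence $z_0,z_1,\dots$ in $\HH$ such that the segments $[z_r,z_{r+1}]$ have length at least $L_0$ and consecutive segments meet at an angle of at least $\pi/4$. We need a standard fact.

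\begin{lemma}\label{chain}
Let $r<s$. In a chain, the angle between $[z_r,z_{r+1}]$ and $[z_r,z_s]$ is at most $\pi/16$, and $z_r,\dots,z_s$ lie within $O(1)$ of $[z_r,z_s]$. Moreover
\[
d(z_r,z_s)\ge\sum_{r\le k<s}\big(d(z_k,z_{k+1})-O(1)\big).
\]
An infinite chain converges to a point of $\partial\HH$, which may replace $z_s$ in the first two assertions.
\end{lemma}

\begin{proof}
If a triangle has angle at least $\pi/8$ at one end of a side of length at least $L_0$, then its angle at the other end is $O(e^{-L_0})$. The first assertion follows by induction on $s-r$. Applying it in both directions, we see that the angle $z_rz_kz_s$ is at least $\pi/8$ for $r<k<s$. So $z_k$ is within $O(1)$ of $[z_r,z_s]$, and the distance estimate follows by induction. Finally, the angle $z_kz_0z_s$ is $O(e^{-d(z_0,z_k)})$, which gives convergence.
\end{proof}

\section{Nets and their subdivision}\label{nets}

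\subsection{Tiles}

Fix a real parameter $t$ with $0<|t|<1/10$ or $|t|>10$. An \emph{edge} is a pair $A,B\in V$ with $A^2=-1$ and $B^2=1$ of one of the two kinds below. We call $A$ its \emph{even} end and $B$ its \emph{odd} end. The edge has a \emph{direction} $E$ at $A$ and a direction $F$ at $B$:
\[
\begin{array}{llll}
\text{horizontal:}&\ip AB=t,&E:=B+tA,&F:=A-tB;\\[1mm]
\text{vertical:}&\ip AB=-1/t,&E:=tB-A,&F:=tA+B.
\end{array}
\]
In both cases $E\perp A$, $F\perp B$ and $E^2=-F^2=1+t^2$. Conversely, one end and such a direction determine an edge of either kind.

For $k\in\Z/6\Z$ put $c_k:=\cos\frac{k\pi}3$, $s_k:=\sin\frac{k\pi}3$ and $\lambda_k:=(s_k-1)/c_k$. With $\varepsilon:=2+\sqrt3$ we have
\[
(\lambda_0,\dots,\lambda_5)=(-1,\,-\varepsilon^{-1},\,\varepsilon^{-1},\,1,\,\varepsilon,\,-\varepsilon).
\]
These six numbers are distinct, and by inspection
\begin{equation}\label{lam}
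\lambda_{-k}=1/\lambda_k,\qquad\lambda_{3-k}=-\lambda_k,\qquad\lambda_{k-1}\lambda_{k+1}=\lambda_k\lambda_{3k}.
\end{equation}
Directions at $A$ are rotated by left multiplication by $Z_A:=(1+\sqrt3A)/2$, and $Z_A^k=c_k+s_kA$. Directions at $B$ are moved by left multiplication by
\[
\lambda^B:=\tfrac12(\lambda+\lambda^{-1})+\tfrac12(\lambda-\lambda^{-1})B\qquad(\lambda\in\R^*),
\]
which is multiplicative in $\lambda$. Subscripts $h$ and $v$ will mark the directions of horizontal and vertical edges.

Given a horizontal edge $AB$ and $k\in\Z/6\Z$, let $AB^*$ be the vertical edge with $E_v=Z_A^kE_h$, and put
\[
A^*:=A+(B-B^*)/c_k .
\]
We call the quadrilateral $ABA^*B^*$ a \emph{tile}, and $k$ the \emph{label} of its side $AB$.

\begin{lemma}\label{tile}
The sides $A^*B^*$ and $A^*B$ are a horizontal and a vertical edge respectively. Starting from $A^*B^*$ with label $-k$ gives the same tile. At $B$ we have $F_v=\lambda_k^BF_h$.
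\end{lemma}

\begin{proof}
Write $E=E_h$, $N=1+t^2$ and $U=B-B^*$. From $B=E-tA$ and $tB^*=A+(c_k+s_kA)E$ we get
\begin{equation}\label{diag}
\ip B{B^*}=1+Nc_k/t,\qquad U^2=-2Nc_k/t,\qquad\ip AU=N/t .
\end{equation}
So the reflection $X\mapsto-UXU^{-1}$ of $V$ exchanges $A$ with $A^*$ and $B$ with $B^*$. It takes $E$ to the horizontal direction $E^*$ at $A^*$, and $AE$ to $-A^*E^*$. This proves the first two assertions.

Next, $F_h=NA-tE$, $BF_h=-AE$ and $tU=-F_h-(c_k+s_kA)E$. Hence
\[
F_v=tA^*+B=E+tU/c_k=(s_kB-1)F_h/c_k=\lambda_k^BF_h .\qedhere
\]
\end{proof}

\subsection{Nets}

Take a union of unit squares of $\Z^2$, and call a vertex $(m,n)$ even or odd according to the parity of $m+n$. A \emph{$t$-net} assigns matrices to the vertices so that each square becomes a tile, respecting the words even, odd, horizontal and vertical. The label of a square is the label of its lower side. A tile is determined by any one side together with this label.

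Use compass points for the squares and edges around a vertex. By Lemma \ref{tile}, at an even vertex $A$ we have, as far as the squares exist,
\begin{equation}\label{turn}
E_{\rm e}=Z_A^{\,k_{\rm nw}-k_{\rm ne}}E_{\rm w}=Z_A^{\,k_{\rm se}-k_{\rm sw}}E_{\rm w},\qquad
E_{\rm n}=Z_A^{\,k_{\rm ne}+k_{\rm se}}E_{\rm s}=Z_A^{\,k_{\rm nw}+k_{\rm sw}}E_{\rm s}.
\end{equation}
At an odd vertex $B$ the same holds for $F$, with each factor $Z_A^{\pm k}$ replaced by $\lambda_{\pm k}^B$. So four tiles with given labels close up around a vertex if and only if
\begin{equation}\label{close}
k_{\rm nw}+k_{\rm sw}=k_{\rm ne}+k_{\rm se}\ \ \text{(even)},\qquad
\lambda_{k_{\rm nw}}\lambda_{k_{\rm sw}}=\lambda_{k_{\rm ne}}\lambda_{k_{\rm se}}\ \ \text{(odd)}.
\end{equation}

Two squares with a common side are \emph{folded} if they carry the same tile. Equivalently, at one end of that side (and then at both) the two transverse edges have the same direction. Thus folding propagates along a lattice line for as long as there are squares on both sides of it. A net without folds is \emph{reduced}.

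\subsection{Subdivision}

Put $T:=-t^3$. A \emph{standard path} is a path $A,B_1,A_2,B_3$ of three $t$-edges of the same kind such that
\begin{itemize}
\item the two directions at $B_1$ are opposite;
\item at $A_2$, the direction towards $B_3$ is $Z_{A_2}^{\pm1}$ times the direction towards $B_1$, with the upper sign for horizontal paths and the lower sign for vertical ones.
\end{itemize}

\begin{lemma}\label{path}
The ends of a standard path form a $T$-edge of the same kind. If $E$ is the direction of the path at $A$, then the direction of this $T$-edge at $A$ is
\begin{equation}\label{big}
(Z_A^{-1}-t^2)E\quad\text{(horizontal)},\qquad Z_A(Z_A^{-1}-t^2)E\quad\text{(vertical)}.
\end{equation}
Hence every $T$-edge arises from exactly one standard path.
\end{lemma}

\begin{proof}
Let $p=\ip A{B_1}$ and $G=B_1+pA$. The first condition says that $A_2=2pB_1-A=B_1AB_1$. Conjugating the second condition by $B_1$ gives $B_1B_3B_1=Z_A^{\pm1}G-pA$. This matrix has inner product $(1-p^2)/2$ with $B_1$. Conjugate back, using $B_1XB_1=2\ip X{B_1}B_1-X$ and $Z_A+Z_A^{-1}=1$. The result is
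\[
B_3=p^3A+(Z_A^{\mp1}-p^2)G .
\]
Now substitute $p=t$, $G=E$ in the horizontal case and $p=-1/t$, $G=E/t$ in the vertical case. The multipliers in \eqref{big} have determinant $(1+T^2)/(1+t^2)$, so they give bijections between directions.
\end{proof}

The next lemma is the heart of the construction.

\begin{lemma}\label{sub}
Replace each edge of a $T$-net by its standard path. Then each tile can be filled with $3\times3$ tiles so as to give a $t$-net. If the first net is reduced, then so is the second.
\end{lemma}

\begin{proof}
Let $ABA^*B^*$ be a $T$-tile in which $AB$ has label $k+1$. After reflecting coordinates if necessary, place $A$ at $(0,0)$ and $B$ at $(3,0)$. Give the nine squares of $[0,3]^2$ the labels
\[
\begin{array}{|c|c|c|}\hline
2-k&1-k&k+2\\ \hline
k+3&3k&k-1\\ \hline
k&3-k&2-k\\ \hline
\end{array}
\]
At $(1,1)$ both sides of \eqref{close} equal $2k+3$, and at $(2,2)$ both equal $2k+1$. At $(2,1)$ and $(1,2)$ the conditions are
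\[
\lambda_{3k}\lambda_{3-k}=\lambda_{k-1}\lambda_{2-k}\qquad\text{and}\qquad
\lambda_{2-k}\lambda_{k+3}=\lambda_{1-k}\lambda_{3k}.
\]
By the first two identities in \eqref{lam}, each of these reduces to the third. So there is a $t$-net with these labels which begins with the first edge of the standard path of $AB$.

We apply \eqref{turn} along its boundary. At $(1,0)$, $(2,3)$, $(0,1)$ and $(3,2)$ the two boundary directions are opposite, because
\[
\lambda_k/\lambda_{3-k}=\lambda_{k+2}/\lambda_{1-k}=\lambda_k\lambda_{k+3}=\lambda_{k-1}\lambda_{k+2}=-1 .
\]
Also $E_{\rm e}=ZE_{\rm w}$ at $(2,0)$ and $E_{\rm w}=ZE_{\rm e}$ at $(1,3)$, while $E_{\rm n}=Z^{-1}E_{\rm s}$ at $(0,2)$ and $E_{\rm s}=Z^{-1}E_{\rm n}$ at $(3,1)$. Thus the four sides, read from the even corners, are standard paths.

By \eqref{big}, the resulting $T$-edges satisfy $E_v=Z^{k+1}E_h$ at $(0,0)$. So the odd corners are $B$ and $B^*$. At $(3,3)$ they satisfy $E_v=Z^{-(k+2)+1}E_h$, just as the sides of the given tile do at $A^*$. For the matrix $X$ at $(3,3)$, this relation determines $\tr(XE_vE_h)=T\tr(XBB^*)$. Hence $X$ and $A^*$ have the same inner products with $B$, $B^*$ and $BB^*-B^*B$. These three matrices span $V$, since $|\ip B{B^*}|>1$ by \eqref{diag}. So $X=A^*$. By Lemma \ref{path}, the fillings of neighbouring tiles agree on common sides.

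It remains to exclude folds. A lattice line inside an old tile ends at an inner vertex of a standard path, where the two directions differ. An old edge between two old tiles has an even end. The two old transverse directions there differ, and so do the new ones by \eqref{big}.
\end{proof}

\subsection{Denominators and distances}

\begin{lemma}\label{int}
Let $t$ be a unit of $\OO$ with $t\equiv1\pmod2$. Consider a $t$-net with entries in $K$ whose squares are connected through common sides. Then all its entries lie in $D^{-1}\OO$ for some $D\in\N$.
\end{lemma}

\begin{proof}
Put $\omega_A:=(\sqrt3+A)/2$, so that $\omega_A^2=\sqrt3\,\omega_A-1=Z_A$. For one edge of the net, let $\mathcal R$ be the $\OO$-algebra generated by $\omega_A$ and $B$. It equals $\OO[\omega_A]+\OO[\omega_A]E$, so it is a finitely generated $\OO$-module.

Now take any tile $ABA^*B^*$ such that $\mathcal R$ contains $\omega_A$ and one of $B,B^*$. Then $\mathcal R$ contains $A$, $E_h$, $E_v$, $B$ and $B^*$. We claim that it also contains
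\[
\omega_{A^*}=\omega_A+(B-B^*)/(2c_k).
\]
This is clear if $2c_k=\pm1$. If $c_k=\pm1$, then
\[
B-B^*=(1\mp t^{-1})E_h-(t+t^{-1})A\in2\mathcal R .
\]
Passing from tile to tile, we find that the whole net lies in $\mathcal R$.
\end{proof}

\begin{lemma}\label{line}
Take a row or a column of a reduced net, and let $p\in\{t,-1/t\}$ be the inner product along its edges. Suppose that any two consecutive edges are sides of two adjacent squares. Consider the points $z(A)$ at its even vertices. If $|p|<1$, consecutive points are $O(1)$ apart. If $|p|$ is sufficiently large, they are $2\log|p|+O(1)$ apart and form a chain.
\end{lemma}

\begin{proof}
Let $A,B,\tilde A$ be consecutive vertices. By \eqref{turn}, $\tilde A-pB=\lambda^B(A-pB)$, where $\lambda=\pm\varepsilon^s$, $|s|\le2$ and $\lambda\ne1$. Write $\lambda^B=a+bB$. Then $a\in\{-1,\pm2,\pm7\}$ and $b=O(1)$. With $G=B+pA$ we obtain
\[
\tilde A=\big((a-1)p^2+a\big)A-(a-1)p\,G-b\,AG .
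\]
The coefficient of $A$ gives the distances. For large $|p|$, the segment from $z(A)$ to $z(\tilde A)$ leaves within an angle $O(1/|p|)$ of the tangent vector $-G/p\in A^\perp$. By \eqref{turn}, the vectors $G$ on the two sides of $A$ make an angle that is a non-zero multiple of $\pi/3$.
\end{proof}

\section{Defining the net}\label{def}

Let $R$ be a sufficiently large absolute integer, and put
\[
t:=\varepsilon^{-2R},\qquad L:=\log(1/t),\qquad t_l:=(-1)^lt^{3^l}\quad(l\ge0).
\]
Then $t_{l+1}=-t_l^3$, and $t\equiv1\pmod 2$ because $\varepsilon^2=7+4\sqrt3$. Implied constants do not depend on $R$ until it is fixed in \S\ref{last}.

Conjugating the entries of a reduced $t$-net over $K$ gives a reduced $1/t$-net, with the labels negated. Lemma \ref{line} therefore has the following meaning.
\begin{itemize}
\item The points $z(A)$ form chains with steps $2L+O(1)$ along columns, and take steps $O(1)$ along rows.
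\item For the points $z(A')$, the roles of rows and columns are exchanged.
\end{itemize}
We shall build a net from left to right in stages $l=0,1,2,\dots$. Stage $l$ is a single row of $t_l$-tiles resting on the \emph{base row} $n=0$. It is subdivided $l$ times by Lemma \ref{sub}.

\subsection{Moves}

Let $\tau=t_l$. Suppose the current right hand side is a vertical $\tau$-edge, with even end $A$ on the base row and direction $E$ there. Put $W:=A+E$. For $\eta\in\R$ define
\[
\phi(X):=X[\eta,1],\qquad u:=\frac{\phi(AE)}{\phi(W)},\qquad v:=\frac{\phi(A)}{\phi(W)} .
\]
We say that the edge is \emph{well placed} for $\eta$ if $\phi(W)\ne0$, $|u|\le2$ and $|v|\le3$.

The functional $\phi$ is the inner product with a null vector, and $A,E,AE$ is an orthogonal basis of $V$. Hence $\phi(E)^2+\phi(AE)^2=(1+\tau^2)\phi(A)^2$, that is,
\begin{equation}\label{null}
2v=1+u^2-\tau^2v^2 .
\end{equation}
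So a well placed edge has $|\phi(A)|\asymp|\phi(W)|$. Also, for small $\tau$, an edge with $|u|\le2$ and $v=O(1)$ is well placed.

The \emph{move} $(k,\tilde k)$ attaches two tiles, with labels $k$ and $\tilde k$, on the right. Let $A,B,\tilde A$ be their vertices on the base row and let $BA^*$ be their common side. Tildes refer to the new right hand side.

\begin{lemma}\label{move}
If the old edge is well placed, then $\tilde v=O(1)$, $|\phi(A^*)|\asymp|\phi(W)/\tau|$ and
\[
\frac{\phi(\tilde W)}{\phi(W)}=\frac{c_{\tilde k}}{c_k}+O(\tau),\qquad
c_{\tilde k}\tilde u+s_{\tilde k}=c_ku+s_k+O(\tau).
\]
\end{lemma}

\begin{proof}
Let $F=\tau A^*+B$ be the vertical direction at $B$. By Lemma \ref{tile},
\[
B=Z_A^{-k}E-\tau A,\qquad F=\lambda_k^B(A-\tau B)=\lambda_{\tilde k}^B(\tilde A-\tau B),\qquad
\tilde E=Z_{\tilde A}^{\tilde k}(B+\tau\tilde A).
\]
So $B$, $F$, $\tilde A$, $\tilde E$ and their products are combinations of $1,A,E,AE$ whose coefficients are fixed polynomials in $\tau$. Modulo $\tau$ we have $B\equiv c_kE-s_kAE$ and $F\equiv-(A+s_kAB)/c_k$. It follows that
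\[
B-F\equiv W/c_k,\qquad BF\equiv AE+(s_k/c_k)W .
\]
By symmetry, the same congruences hold with tildes on the right. Now apply $\phi$.
\end{proof}

We use two kinds of move, each with a sign $\sigma=\pm1$. Up to errors $O(\tau)$ their effects are
\[
\begin{array}{llll}
\text{halving:}&(k,\tilde k)=(0,\sigma),&\tilde u=2u-\sigma\sqrt3,&\phi(\tilde W)/\phi(W)=1/2;\\[1mm]
\text{sliding:}&(k,\tilde k)=(-\sigma,\sigma),&\tilde u=u-2\sigma\sqrt3,&\phi(\tilde W)/\phi(W)=1 .
\end{array}
\]
Each move has a \emph{twin} $(k+3,\tilde k+3)$. The twin has the same effect, but it leaves $A$ in the opposite horizontal direction.

Stage $l$ ends when the total number of halvings, counted from the very beginning, reaches $R\,3^l$. We then replace the current edge by the vertical $t_{l+1}$-edge whose standard path begins with it. By \eqref{big} this replaces $E$ by $(1-\tau^2Z_A)E$. So $u$, $v$ and $\log|\phi(W)|$ change by $O(\tau^2)$.

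Of a move and its twin, at least one does not fold back onto the preceding tile, and we always use such a one. At the start of a stage this is to be understood after one subdivision. Since also $k\ne\tilde k$, Lemma \ref{sub} shows that the resulting $t$-net is reduced.

\subsection{Choosing the moves}

The points $z(A')$ on the base row will converge to $\xi$. We want every edge reached to be well placed for $\eta=f(\xi)$, although $\xi$ is known only at the end.

After $r\ge1$ moves, let $I_r\subset\partial\HH$ be the set of limits of all infinite chains that extend the chain of points $z(A')$ built so far on the base row. These sets are nested. By Lemma \ref{chain}, seen from the first point of the chain, $I_1$ lies in an arc of angle $\pi/8$ and $I_r$ has angular diameter $O(e^{-Lr})$.

\medskip\noindent$\bullet$ \emph{The first move.} The vertical $t$-edge with
\[
A=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad E=\begin{pmatrix}t&-1\\-1&-t\end{pmatrix}
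\]
has $\phi(W)=2$, $u=-t/2$ and $v=1/2$ at $\eta=0$. Apply the halving $(0,1)$ to it, and then conjugate the two tiles by a matrix $g\in\SL_2(K)$ chosen as follows.

Fix $\xi_0\in I$ and a small $\delta>0$. The pairs $(g,g')$ are dense in $\SL_2(\R)^2$. So we may take $g$ within $\delta$ of the translation by $f(\xi_0)$, while $g'$ maps the above arc into $(\xi_0-\delta,\xi_0+\delta)\subset I$ with derivative at most $\delta$. Then
\begin{equation}\label{diam}
\operatorname{diam}I_r\ll\delta e^{-Lr}.
\end{equation}
For small $\delta$ and every $\eta\in f(I_1)$, the initial edge is well placed, with $|u|<0.01$ and $|\phi(W)-2|<0.01$. Hence the edge reached by the first move is well placed for all these $\eta$.

\medskip\noindent$\bullet$ \emph{The later moves.} Suppose that after $r$ moves all edges so far are well placed for every $\eta\in f(I_r)$. Then $|\phi(W)|\ge3^{-r}$ for these $\eta$. By the proof of Lemma \ref{move}, the entries of $W$ and $AE$ are at most $C_1C^r$, where $C$ is absolute and $C_1$ depends only on $f(\xi_0)$. We may assume that $e^L>3C$. Since $f$ is Lipschitz, \eqref{diam} shows that $u$ varies by at most $0.01$ over $f(I_r)$, provided that $\delta$ was chosen small enough in terms of $f$ and $\xi_0$.

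Pick one value $u_0$ of $u$ on $f(I_r)$, and choose $\sigma$ with $\sigma u_0\ge0$.
\begin{itemize}
\item[(a)] If $|u_0|\le1.8$, make a halving. As $-0.01\le\sigma u\le1.81$, we get $|\tilde u|<1.9$.
\item[(b)] If $|u_0|>1.8$, make a sliding. As $1.79\le\sigma u\le2$, we get $|\tilde u|<1.7$.
\end{itemize}
In both cases the new edge is well placed for all $\eta\in f(I_r)$, and it remains so at a change of stage. This completes the induction. Note that a sliding is always followed by a halving.

\subsection{The outcome}

We obtain an infinite reduced $t$-net over $K$. It has bounded denominators by Lemma \ref{int}. The points $z(A')$ on its base row converge to some $\xi\in\bigcap I_r\subset I$. From now on $\eta:=f(\xi)$.

No move has $\tilde k\in\{0,3\}$. So at any halving that does not open a stage, both twins are allowed. They leave $A$ in opposite directions, and by Lemma \ref{chain} and the proof of Lemma \ref{line} they lead to different limits. This choice arises infinitely often, so we obtain continuum many $\xi$.

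After subdivision, stage $l$ fills a rectangle $[m_l,m_{l+1}]\times[0,3^l]$, with $m_l$ even. For $l\ge1$ it consists of between $2R\,3^{l-1}$ and $4R\,3^{l-1}$ moves. Hence
\begin{equation}\label{len}
\tfrac43R\,9^l\le m_{l+1}-m_l\le\tfrac83R\,9^l .
\end{equation}

Define the \emph{height} of an even vertex by $h(A):=-\log|\phi(A)|$. The errors in Lemma \ref{move} add up to $O\big(\sum_lR\,3^l|t_l|\big)=O(1)$. So after $N$ halvings the current base vertex has height $N\log2+O(1)$. Now $R\log2=\gamma L$, where
\[
\gamma:=\frac{\log2}{2\log\varepsilon}=0.263\ldots
\]
Thus for every move of stage $l\ge1$, with $H=3^l$,
\begin{equation}\label{coarse}
\tfrac13\gamma LH-O(1)\le h(A)\le\gamma LH+O(1),\qquad h(A^*)=h(A)-LH+O(1).
\end{equation}

\section{Proof of Proposition \ref{P}}

We use only the vertices $(m,n)$ with $m$ and $n$ both even. For the matrix $A$ at such a vertex put
\[
z'(m,n):=z(A'),\qquad w(m,n):=\frac1{\eta-z(A)},\qquad h(m,n):=h(A)=\log\operatorname{Im}w(m,n).
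\]
The map $z\mapsto1/(\eta-z)$ is an isometry of $\HH$ that takes $\eta+\im e^{-2y}$ to $\im e^{2y}$. Differences of height are at most hyperbolic distances. For $m_l\le m<m_{l+1}$ we write $H=H(m)=3^l$, and we consider only $l\ge3$.

\subsection{Heights}

The column $m$ belongs to a move of width $2H$. The vertex $A^*$ of this move lies in row $H$. By \eqref{diag}, it is at distance $L+O(1)$ from its diagonal neighbours in row $H-1$. Travelling along a row within the move changes the height by $O(H)$. A step along a column changes it by at most $2L+O(1)$. Since $\gamma>1/4$ and $L$ is large, \eqref{coarse} gives
\[
h(m,0)\ge LH/12,\qquad h(m,n)\le(\gamma H-n)L+O(H)\quad(0\le n<H).
\]
As $H/3-1\ge8H/27$ and $8/27>\gamma$, it follows that
\begin{equation}\label{low}
h(m,n)\le-H\qquad\text{for }\ H/3-1\le n<H .
\end{equation}

\subsection{The first coordinate}\label{first}

Let $\mathcal L$ be the geodesic ray from $z'(0,0)$ to $\xi$. We claim that \emph{$z'(m,n)$ is within $O(1)$ of $\mathcal L$ whenever $n<H/3$.}

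Row $n$ is already present in the preceding stage. By \eqref{len} it therefore contains the two points $P_\pm:=z'(m\pm2H,n)$. They are within $O(H)$ of the points $z'(m\pm2H,0)$, and hence of $\mathcal L$. By Lemma \ref{chain}, $z'(m,n)$ is within $O(1)$ of $[P_-,P_+]$ and at distance at least $LH$ from both ends.

Join $P_\pm$ to their nearest points on $\mathcal L$. Each side of the resulting quadrilateral lies within $O(1)$ of the union of the other three. For large $L$, the two joining segments are far from $z'(m,n)$. The claim follows.

\subsection{The second coordinate and the conclusion}\label{last}

Now fix $R$. Below, \emph{bounded} means bounded in terms of the net, independently of $m$, $x$ and $y$.

Consider the path through the vertices $(m,H(m)-1)$ which, at each $m=m_l$, runs along the column from $n=3^{l-1}-1$ to $n=3^l-1$. Its steps have hyperbolic length at most $3L$. By \eqref{low}, their images under $w$ have Euclidean length $\ll e^{-H}$. There are $O(H^2)$ steps in each stage, so the total Euclidean length is finite. In particular, $\operatorname{Re}w(m,H-1)$ is bounded.

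Let $y\ge0$, and let $l\ge3$ be minimal with $L\,3^l/12\ge2y$. By \eqref{len},
\begin{equation}\label{start}
m_l\ll1+y^2 .
\end{equation}
For even $m\ge m_l$, let $n(m)$ be the largest even $n<H$ with $h(m,n)\ge2y$. By \eqref{low} we have $n(m)<H/3$, and by maximality $h(m,n(m))\le2y+3L$.

The points $w(m,n)$ with $n(m)\le n<H$ form a chain of height at most $2y+3L$. By Lemma \ref{chain}, the geodesic segment joining its ends has imaginary part $\ll e^{2y}$ throughout. A geodesic segment with imaginary part at most $Y$ has horizontal extent at most $2Y$. So $e^{-2y}\operatorname{Re}w(m,n(m))$ is bounded. Therefore
\begin{equation}\label{near}
d\big(w(m,n(m)),\,\im e^{2y}\big)\quad\text{is bounded.}
\end{equation}

By \eqref{near} for $m$ and $m+2$, the points $w(m+2,n(m))$ and $w(m+2,n(m+2))$ are a bounded distance apart. They lie on one chain, so $n(m+2)-n(m)$ is bounded. Hence the points
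\[
z'(m,n(m)),\qquad m=m_l,\ m_l+2,\ \dots
\]
move in bounded steps. By \S\ref{first} they stay within $O(1)$ of $\mathcal L$. Their distance from $z'(0,0)$ is $\asymp m$. So it tends to infinity, and by \eqref{start} its first value is at most $2M(1+y^2)$ for an absolute $M\ge4$.

Thus, for every $x\ge M(1+y^2)$, one of these points is at a bounded distance from the point of $\mathcal L$ at distance $2x$ from $z'(0,0)$. The latter is at a bounded distance from $\xi+\im e^{-2x}$. In view of \eqref{near}, the matrix at the corresponding vertex has both required properties. This proves Proposition \ref{P}, and with it Theorems \ref{T4}, \ref{T1} and \ref{T2}. \qed

\section{Proof of Theorem \ref{T3}}

Let $\mathcal X:=\SL_2(\R)^2/\SL_2(\OO)$, viewed as a space of lattices in $\R^4$. Put
\[
a(x,y):=\operatorname{diag}(e^x,e^{-x},e^y,e^{-y}),\qquad
\Lambda(\xi,\eta):=\{(\mu-\xi\nu,\ \nu,\ \mu'-\eta\nu',\ \nu'):\mu,\nu\in\OO\}.
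\]
We use the following case of \cite[Theorem 1.1]{Lin}. \emph{Suppose that a probability measure on $\mathcal X$ is invariant under $a(\cdot,0)$, that almost all its ergodic components have positive entropy, and that it is recurrent under the second factor. Then it is invariant under the first factor $\SL_2(\R)$.} All orbits of that factor are dense and $\mathcal X$ is not compact. So such a measure cannot have compact support.

Suppose that the theorem fails. Then there is a bounded set $S\subset\bad_K(\psi)$, with one constant $c$, whose projection has dimension $\delta>0$. Let $\mathcal K\subset\mathcal X$ consist of the lattices with no non-zero vector of supremum norm less than $c$. It is compact by Mahler's criterion. For $s>0$ let
\[
\mathcal Y_s:=\{\Lambda:\ a(x,y)\Lambda\in\mathcal K\ \text{ for all }x\ge0,\ 0\le y\le s\}.
\]
Take $Q=e^{x+y}$ and $r=y/(x+y)$ in \eqref{sys}. Since $\psi(Q)\log Q\to\infty$, there is $x_s$ with $a(x_s,0)\Lambda(S)\subset\mathcal Y_s$.

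Cut $S$ into finitely many pieces, so small that their images in $\mathcal Y_s$ have diameter well below the injectivity radius on $\mathcal K$. The projection of one piece has dimension $\delta$. If two lattices from this piece stay sufficiently close under $a(1,0)$ for $n$ steps, then their first coordinates $\xi$ differ by $O(e^{-2n})$. So $a(1,0)$ has topological entropy at least $2\delta$ on $\mathcal Y_s$. By the variational principle, $\mathcal Y_s$ carries an invariant measure of entropy at least $\delta$.

Average this measure over $a(x,y)$ with $0\le x\le1$ and $0\le y\le s$, and let $s\to\infty$. Entropy is upper semicontinuous for invariant measures on $\mathcal K$ (compare \cite[\S9]{EKL}). So we obtain a measure on $\mathcal K$, invariant under all $a(x,y)$, for which $a(1,0)$ has positive entropy. Pass to an ergodic component for the action of $\R^2$ with the same property. Almost all of its components under $a(\cdot,0)$ have the same positive entropy. It is recurrent under the second factor by Poincar\'e's theorem. This contradicts the statement quoted above. \qed

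\end{document}
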